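\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\X}{\mathcal{X}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eL}{\mathscr{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HHH}{\mathbb{H}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{The Semi-parametric Bernstein--von Mises Theorem and its Failure\\ in a Partially Observed Parabolic PDE Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

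\begin{document}
\maketitle

\begin{abstract}
We study Bayesian inference on the diffusivity in the heat equation with unknown absorption when the solution is observed, in noise, on only part of the domain. We prove a Bernstein--von Mises theorem for an arbitrarily small observation window, in any dimension and with unknown initial state, for Gaussian priors on the absorption whose finitely smooth part is confined to the observed region. We then show that the prior cannot be left unrestricted elsewhere. In the classical periodic heating experiment, with a Mat\'ern prior of any large regularity, an arbitrarily thin unobserved layer makes the posterior overestimate the diffusivity by a positive power of $n$ standard errors. This happens although the diffusivity is $\sqrt n$-estimable and both the true absorption and the least favourable direction are infinitely smooth.
\end{abstract}

\section{Introduction}

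Let $\X$ be a bounded domain in $\RR^d$ and let $T<\infty$. A \emph{diffusivity} $\theta>0$ and an \emph{absorption function} $f\ge0$ on $\X$ determine the solution $u$ of
\begin{equation}\label{eq:PDE}
\left\{\begin{aligned}
\del_tu-\theta\Delta u+fu&=0&&\text{on }\X\times(0,T),\\
u&=g&&\text{on }\del\X\times(0,T),\\
u(\cdot,0)&=u_0&&\text{on }\X.
\end{aligned}\right.
\end{equation}
Magra, van der Meulen and van der Vaart \cite{MMV} proved a Bernstein--von Mises (BvM) theorem for $\theta$, with a Gaussian prior on the nuisance parameter $f$. They work on the torus of dimension $d\le3$, with $u_0$ known and with $u$ observed everywhere. A real sensor covers only part of a body. We therefore fix an open set $\omega\subset\X$ and a time $\tau\in[0,T)$, put $\OO=\omega\times(\tau,T)$, and observe
\begin{equation}\label{eq:obs}
X^n=u|_{\OO}+\frac1{\sqrt n}\dot W,
\end{equation}
where $\dot W$ is white noise on $L^2(\OO)$.

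This changes the nature of the problem. The equation still holds inside the window, so that $\theta$ remains estimable at rate $\sqrt n$. The absorption away from $\omega$, and the initial state if $\tau>0$, now reach the data only through severely ill-posed maps. The posterior has to integrate over all that is not seen, and the question is whether its credible intervals for $\theta$ survive this.

Semi-parametric BvM theorems are commonly proved by shifting the prior in a least favourable direction \cite{Cas,CR}; a recent alternative uses Stein's method \cite{Rosa}. For inverse problems that are linear in the nuisance parameter see \cite{KVZ,MVZ,MV}. In nonlinear problems one first proves contraction at a polynomial rate, and then inverts the information operator between Sobolev spaces \cite{MNP,NicklBook,MMV}. Contraction for $f$ in \eqref{eq:PDE} was obtained in \cite{Kek}. The BvM theorems for nonlinear evolution equations in \cite{Nickl24,KN} use observations on the whole domain from time zero, and without early observations the initial state has only logarithmic rates \cite{KVZheat,NT}. The known causes of failure include vanishing Fisher information \cite{NP}, and a prior that approximates the truth or the least favourable direction badly \cite{CasBias}.

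We have two main results. Theorem~\ref{thm:main} is a BvM theorem for $\theta$ from an arbitrary window, in any dimension. The absorption may have finite smoothness inside $\omega$, on top of an unknown entire background on all of $\X$. The initial state may be unknown too, and is then not estimable at any polynomial rate. The priors do not depend on $n$, and no least favourable direction is assumed to exist.

Theorem~\ref{thm:fail} shows what can happen if the prior has finite smoothness in the unobserved region as well. We take the periodic heating experiment of \AA ngstr\"om \cite{Ang}, a homogeneous true medium, a Mat\'ern prior on the whole domain, and a sensor that sees everything except an arbitrarily thin layer. The posterior then lies to the right of the true diffusivity by much more than $n^{-1/2}$, and credible intervals have coverage tending to zero. Neither of the causes of failure above is present, and raising the regularity of the prior does not help. The cause is nonlinear. Fine oscillations of $f$ in the layer are invisible to first order. To second order they delay the thermal wave, whatever their sign, an effect of the kind studied in homogenisation theory \cite{BLP}. The prior insists on such oscillations, and the posterior makes up for the delay by raising $\theta$.

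The proof of Theorem~\ref{thm:main} rests on a change of variables in the initial state, after which the whole posterior is close in total variation to that of a linear Gaussian model. It uses an observability inequality from control theory \cite{FI,FCZ}. The use of such inequalities to recover a state from local data goes back to \cite{Puel}. The proof of Theorem~\ref{thm:fail} rests on an exact sum rule, which expresses the delay as a positive integral over the layer, and on a volume comparison. The two theorems do not cover all cases. We do not decide what a Mat\'ern prior on the unobserved region does at other true parameters or in the initial value problem, and we have not optimised the smoothness required of the priors.

Section~\ref{sec:model} describes the models and Section~\ref{sec:main} states the results. These are proved in Sections~\ref{sec:proofBvM}, \ref{sec:proofFail} and \ref{sec:proofContr}. Section~\ref{sec:PDE} contains the PDE results.

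\subsection{Notation}

The norm of $L^2(\X)$ is $\|\cdot\|_2$. The norm and inner product of the space in which the data live are $\|\cdot\|_\OO$ and $\ip\cdot\cdot$. Let $(\lambda_j,e_j)$ be the eigenpairs of the Dirichlet operator $-\Delta$ on $\X$, and let $h^s$ be the space with squared norm $\sum_j\lambda_j^s(\int ze_j)^2$. Constants implied by $\lesssim$ and $O(\cdot)$ depend neither on $n$ nor on the running parameter, and inequalities are meant for large $n$. Probabilities are computed under the true parameter.

\section{A Statistical Inverse Problem: The Partially Observed Heat Equation}\label{sec:model}

Throughout, $\Theta\subset(0,\infty)$ is a compact interval, the prior on $\theta$ has a continuous positive density on $\Theta$, and the true value $\theta_0$ is an interior point. We write $f=\Phi\circ F$, for a smooth link function $\Phi\ge0$ with $\Phi'>0$ whose derivatives of every positive order are bounded. The components of the parameter are independent under the prior.

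\subsection{Parameter Space and Priors}\label{sec:ivp}

Let $\X$ be connected, with smooth boundary and with closure in $(0,1)^d$. Let $g$ be a known smooth function on $\overline\X\times[0,T]$, and write $u_0=g(\cdot,0)+z$. The parameter is $\xi=(\theta,F,z)$, and we abbreviate $a=(\theta,F)$ and $|a-a'|=|\theta-\theta'|+\|F-F'\|_\infty$.

Fix $\sigma>0$, a compact set $\Gamma\subset\omega$ and a large number $\beta$. Let $\mathbb E$ be the Hilbert space of $\mathbb Z^d$-periodic functions with $\sum_ke^{\sigma|k|^2}|\hat F_k|^2<\infty$. Let $H^\beta_\Gamma$ be the space of functions in $H^\beta(\RR^d)$ that vanish off $\Gamma$. The prior on $F$ is \emph{any} centred Gaussian measure on $\mathbb E\oplus H^\beta_\Gamma$. An example is a periodic squared exponential process plus a Mat\'ern process multiplied by a cut-off function supported in $\omega$. For $z$ we consider two cases:
\begin{enumerate}
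\item[(a)] $z=z_0\in h^\beta$ is known, and $\tau\ge0$;
\item[(b)] $z$ has the prior $\sum_j\lambda_j^{-\alpha/2}Z_je_j$, for i.i.d.\ standard normal $Z_j$ and some $\alpha>\beta+d/2$, and $\tau>0$.
\end{enumerate}
The prior $\Pi$ lives on $\BB=\RR\times(\mathbb E\oplus H^\beta_\Gamma)\times h^\beta$, whose norm we denote by $\|\cdot\|$. Let $\Pi^*$ be the Gaussian measure obtained by replacing the prior on $\theta$ by $N(0,1)$, and let $\HHH$ be its reproducing kernel Hilbert space (RKHS). In case (a) the component $z$ is dropped from the parameter.

\subsection{Observational Model}

Let $K(\xi)$ be the restriction to $\OO$ of the solution of \eqref{eq:PDE}. Let $\xi_0=(\theta_0,F_0,z_0)$ be the true parameter, $u_*$ the true solution and $f_0=\Phi\circ F_0$. Under $\xi_0$ the posterior density relative to $\Pi$ is proportional to $\exp\ell_n(K(\xi)-K(\xi_0))$, where
\[
\ell_n(v)=\sqrt n\ip{\dot W}v-\tfrac n2\|v\|_\OO^2 .
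\]
We use versions of these Gaussian processes that are continuous in $\xi$.

\subsection{A Periodic Experiment with a Blind Layer}\label{sec:periodic}

For the second result let $\X=(0,1)\times\T^{d-1}$, with points $x=(s,x')$ and $\T=\RR/\mathbb Z$. The two faces are heated at a frequency $\mu>0$, and the body is in its periodic regime. Thus $u=\re(e^{i\mu t}U)$, where
\begin{equation}\label{eq:U}
\theta\Delta U=(f+i\mu)U\ \text{ on }\X,\qquad U|_{s=0}=b_0,\quad U|_{s=1}=b_1 .
\end{equation}
The amplitudes $b=(b_0,b_1)\in\mathbb C^2$ are unknown and have a standard normal prior. Here $\xi=(\theta,F,b)$.

Fix $0<s_1<s_2<1$. The layer $\JJ=[s_1,s_2]\times\T^{d-1}$ is unobserved, and $\omega=\X\setminus\JJ$ is observed over one period. After multiplying $n$ by a constant, this amounts to observing $K(\xi)=U|_\omega$ in white noise of level $n^{-1/2}$ on the real Hilbert space $L^2(\omega;\mathbb C)$.

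The prior on $F$ is the law of $\rho_nF'$. Here $F'$ is a centred Gaussian process whose RKHS is $H^\alpha(\X)$ up to equivalence of norms, such as a Mat\'ern process, and $n^{-d/\alpha}\le\rho_n\le1$. This allows the fixed prior and also the rescaling used in \cite{MMV}. Now $\BB=\RR\times H^\beta(\X)\times\mathbb C^2$ with $\beta<\alpha-d/2$, and $\HHH=\RR\times H^\alpha(\X)\times\mathbb C^2$ is the RKHS for $\rho_n=1$.

The truth is a wave travelling through a homogeneous medium:
\begin{equation}\label{eq:truth}
\theta_0=1,\qquad F_0=0,\qquad U_*=e^{-\kappa s},\qquad \kappa^2=f_0+i\mu,\quad\kappa=\kappa_1+i\kappa_2,\quad\kappa_1,\kappa_2>0 .
\end{equation}

\section{Semi-parametric BvM for the Diffusivity and its Failure}\label{sec:main}

\subsection{Efficient Information}

In either model let $I$ be the derivative of $K$ at $\xi_0$. In the model of Section~\ref{sec:ivp} and for $h=(\vartheta,H,\zeta)$, the function $Ih$ is the restriction to $\OO$ of the solution of
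\begin{equation}\label{eq:lin}
\del_tv-\theta_0\Delta v+f_0v=\vartheta\Delta u_*-\Phi'(F_0)Hu_*,\qquad v|_{\del\X}=0,\quad v(\cdot,0)=\zeta .
\end{equation}
The \emph{efficient score} $\tilde\ell$ is $I(1,0,0)$ minus its projection onto the closure of $\{Ih:h\in\HHH,\ \vartheta=0\}$. The \emph{efficient information} is $\tilde i=\|\tilde\ell\|_\OO^2$. If $\tilde\ell=Ih$ for some $h$ with $\vartheta=1$, then $h$ is a \emph{least favourable direction}.

In the model of Section~\ref{sec:ivp} we assume the identifiability condition of \cite{MMV}, restricted to the window:
\begin{equation}\label{eq:N}
u_*>0\ \text{ on }\OO,\qquad \del_t^2\log u_*\ \text{ is not identically zero on }\OO .
\end{equation}

\begin{lemma}[Local Estimate]\label{lem:local}
Assume \eqref{eq:N}. Let $\theta\in\Theta$, let $f$ and $q$ be bounded functions of $x$, and let $v\in L^2(\OO)$ solve $\del_tv-\theta\Delta v+fv=\vartheta\Delta u_*-qu_*$ on $\OO$. Then, for all $\chi\in C^2$ supported in a fixed compact subset of $\omega$,
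\[
|\vartheta|\lesssim(1+\|f\|_\infty)\|v\|_\OO,\qquad\Bigl|\int q\chi\,dx\Bigr|\lesssim(1+\|f\|_\infty)\|v\|_\OO\|\chi\|_{C^2}.
\]
In particular $\tilde i>0$.
\end{lemma}

\subsection{Bernstein--von Mises Theorem}

The \emph{linearised model} has forward map $\xi\mapsto K(\xi_0)+I(\xi-\xi_0)$ and prior $\Pi^*$. Its posterior $\Pi^*(\cdot\mid X^n)$ is Gaussian.

\begin{thm}[BvM from an Arbitrary Window]\label{thm:main}
For every $d$ there is $\beta_0$ such that the following holds in the model of Section~\ref{sec:ivp}, in both cases (a) and (b). If $\beta\ge\beta_0$, $\xi_0\in\HHH$ and \eqref{eq:N} holds, then, in probability,
\begin{equation}\label{eq:TV}
\bigl\|\Pi\bigl((\theta,F)\in\cdot\mid X^n\bigr)-\Pi^*\bigl((\theta,F)\in\cdot\mid X^n\bigr)\bigr\|_{TV}\to0 .
\end{equation}
Moreover, with $\Delta=\tilde i^{-1}\ip{\dot W}{\tilde\ell}\sim N(0,\tilde i^{-1})$,
\begin{equation}\label{eq:BvM}
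\Bigl\|\Pi(\theta\in\cdot\mid X^n)-N\Bigl(\theta_0+\frac{\Delta}{\sqrt n},\frac1{n\tilde i}\Bigr)\Bigr\|_{TV}\to0 .
\end{equation}
\end{thm}

\begin{cor}\label{cor:cover}
Under the same conditions, equal-tailed credible intervals for $\theta$ have asymptotically exact coverage. Those for $f(x)$ have asymptotic coverage at least their nominal level, at every $x\in\X$ where $F(x)$ has positive prior variance, whether or not $x\in\omega$.
\end{cor}

\begin{remark}
In case (b) the nuisance parameter has no polynomial rate. Take $j$ such that $\lambda_j$ is a large multiple of $\log n$. Choose a unit vector $\zeta$ in the span of $e_1,\dots,e_j$ that is orthogonal to the first $j-1$ Dirichlet eigenfunctions of $A=-\theta_0\Delta+f_0$. Then $\|e^{-\tau A}\zeta\|_2\le e^{-\tau\theta_0\lambda_j}\le1/n$. So the data cannot distinguish $z_0$ from $z_0+\lambda_j^{-\alpha/2}\zeta$, and no estimator converges in $L^2$ faster than $(\log n)^{-\alpha/2}$ uniformly over balls in $h^\alpha$.
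\end{remark}

\subsection{Failure of the Bernstein--von Mises Theorem}

\begin{thm}[Failure Caused by a Blind Layer]\label{thm:fail}
Consider the model of Section~\ref{sec:periodic}, with a bounded link function and the truth \eqref{eq:truth}. There are $\mu_0=\mu_0(\Phi,\Theta)>0$ and $\alpha_0=\alpha_0(d)$ such that the following holds for all $\mu\le\mu_0$, all $\alpha\ge\alpha_0$ and all $0<s_1<s_2<1$.
\begin{enumerate}
\item[(i)] The efficient information is positive, and there is a least favourable direction in $C^\infty(\overline\X)$, hence in $\HHH$.
\item[(ii)] There is $c>0$ such that, in probability,
\[
\Pi\Bigl(\sqrt n\,(\theta-\theta_0)\ge c\,(n\rho_n^4)^{d/(8\alpha+16-2d)}\Bigm|X^n\Bigr)\to1 .
\]
\end{enumerate}
In particular, equal-tailed credible intervals for $\theta$ of any fixed level have coverage tending to zero.
\end{thm}

\begin{remark}
The data are not at fault. By \eqref{eq:U}, for every $\chi\in C_c^\infty(\omega)$ and every $f$,
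\[
\theta\int\nabla\chi\cdot\im(\overline U\nabla U)=-\mu\int\chi|U|^2 .
\]
Thus $\theta$ is a ratio of two quadratic functionals of the observed smooth function, and both can be estimated at rate $\sqrt n$. The failure is also due entirely to the layer. If $\omega=\X$ and $\rho_n=1$, the first step in the proof of Lemma~\ref{lem:layer} recovers the whole parameter at rate $n^{-0.49}$, in the model and in its linearisation. Section~\ref{sec:proofBvM} then applies as in case (a) and gives \eqref{eq:BvM}.
\end{remark}

\subsection{Contraction Results}

For a small $\eps\in(0,1/200]$ put
\[
\CC_n=\{\xi:\|\xi\|\le n^\eps,\ \|K(\xi)-K(\xi_0)\|_\OO\le n^{-1/2+\eps}\},
\]
and let $\CC_n^*$ be the corresponding set for the linearised model. Let $\mathcal G_n$ be the set of sums of at most four terms, each of which equals $\pm K(\xi)$ or $\pm I\xi$ for some $\|\xi\|\le3n^\eps$, or lies in a fixed bounded finite-dimensional set.

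\begin{prop}[Contraction in the Direct Problem]\label{prop:contr}
Let $\xi_0\in\HHH$ and let $\beta$ be large enough, depending on $\eps$ and $d$. In both models:
\begin{enumerate}
\item[(i)] $\sup_{v\in\mathcal G_n}|\ip{\dot W}v|/(\|v\|_\OO+1/n)=O_P(n^{\eps/2})$;
\item[(ii)] sets of prior mass at most $e^{-cn^{2\eps}}$ have posterior mass tending to zero, and $\Pi(\CC_n\mid X^n)\to1$.
\end{enumerate}
Likewise $\Pi^*(\CC_n^*\mid X^n)\to1$ in the model of Section~\ref{sec:ivp}.
\end{prop}

By (i), uniformly over all pairs $v,v'$ with $v-v'\in\mathcal G_n$,
\begin{equation}\label{eq:negl}
\|v\|_\OO\lesssim n^{-1/2+\eps}\ \text{ and }\ \|v-v'\|_\OO\lesssim n^{-0.6}\quad\Longrightarrow\quad\ell_n(v)-\ell_n(v')=o_P(1).
\end{equation}

In the model of Section~\ref{sec:ivp} let $A_a=-\theta\Delta+f$ with Dirichlet conditions. Put $S_a=e^{-\tau A_a/2}$ and $S=S_{a_0}$.

\begin{lemma}[Stability Estimate]\label{lem:stab}
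Under the conditions of Theorem~\ref{thm:main}, every $\xi\in\CC_n\cup\CC_n^*$ satisfies
\begin{equation}\label{eq:stab}
|a-a_0|\le n^{-0.46},\qquad\|S(z-z_0)\|_2\lesssim n^{-1/5}.
\end{equation}
\end{lemma}

\section{Proof of the Semi-parametric BvM (Theorem~\ref{thm:main})}\label{sec:proofBvM}

Take $\eps=1/200$. In case (b) the second-order term in $(a-a_0,z-z_0)$ need not be $o(n^{-1/2})$. We absorb it into the initial state.

\subsection{A Change of Variables}

Lemma~\ref{lem:back} provides a space $V_n$, spanned by the $e_j$ with $\lambda_j\lesssim\log n$, and an operator $M:L^2(\X)\to V_n$ such that $\|M\|\le n^{1/4}$ and $\|S^2M-S\|\le n^{-1/4}$. Put $D_a=S_a-S$, so that $\|D_a\|\lesssim|a-a_0|$ by Lemma~\ref{lem:pde}. Define
\[
\Psi(a,z)=\bigl(a,\ z+MD_a(z-z_0)\bigr)\qquad\text{if }|a-a_0|\le n^{-0.46}.
\]
Let $\Psi$ be the identity for other $a$, and also in case (a). Since $\|MD_a\|\lesssim n^{-0.21}$, the map $\Psi$ is a measurable bijection with measurable inverse.

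Let $\mathcal A_n=\CC_n\cup\Psi^{-1}(\CC_n^*)$. On this set $\|MD_a(z-z_0)\|_2\lesssim n^{-0.205}$. On $V_n$ all $h^s$-norms agree up to powers of $\log n$. Therefore, for $\xi\in\mathcal A_n$, both $\xi$ and $\Psi\xi$ have norm at most $2n^\eps$, and by Lemma~\ref{lem:stab} both satisfy \eqref{eq:stab}.

\emph{The likelihood.} Let $\xi\in\mathcal A_n$, $\zeta=z-z_0$ and $\zeta'=\zeta+MD_a\zeta$. Then $\|S_a\zeta\|_2\lesssim n^{-1/5}$. From $S_a^2=S^2+SD_a+D_aS_a$ we get
\[
\|S_a^2\zeta-S^2\zeta'\|_2\le\|(S-S^2M)D_a\zeta\|_2+\|D_aS_a\zeta\|_2\lesssim n^{-0.66}.
\]
By Lemma~\ref{lem:pde}, it follows that $\|e^{-tA_a}\zeta-e^{-tA_{a_0}}\zeta'\|_2\lesssim n^{-0.66}$ for $\tau\le t\le T$. Now $K(\xi)-K(a,z_0)$ is the restriction to $\OO$ of $e^{-tA_a}\zeta$. Also $K(a,z_0)-K(\xi_0)=I(a-a_0,0)+O(n^{-0.92})$, by the same lemma. Hence
\[
\|K(\xi)-K(\xi_0)-I(\Psi\xi-\xi_0)\|_\OO\lesssim n^{-0.66}.
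\]
One of $K(\xi)-K(\xi_0)$ and $I(\Psi\xi-\xi_0)$ has norm at most $n^{-1/2+\eps}$, by the definition of $\mathcal A_n$. So \eqref{eq:negl} gives, uniformly on $\mathcal A_n$,
\begin{equation}\label{eq:lik}
\ell_n\bigl(K(\xi)-K(\xi_0)\bigr)=\ell_n\bigl(I(\Psi\xi-\xi_0)\bigr)+o_P(1).
\end{equation}

\emph{The prior.} Fix $a$ and the component of $z$ orthogonal to $V_n$. The remaining component is independent of these and has a density on $V_n$ proportional to $\exp(-\frac12\|\cdot\|^2_{h^\alpha})$. The map $\Psi$ acts on it affinely. Its Jacobian is $1+o(1)$, because $n^{-0.21}\dim V_n\to0$. On $\mathcal A_n$ it changes the logarithm of the density by $O((\log n)^\alpha n^{-0.205+\eps})=o(1)$. The ratio of the two prior densities of $\theta$ tends to a constant $c>0$, uniformly on $\mathcal A_n$. Thus the image under $\Psi$ of the restriction of $\Pi$ to $\mathcal A_n$ has density $c+o(1)$ relative to $\Pi^*$ on $\Psi(\mathcal A_n)$.

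Combine this with \eqref{eq:lik}. The law of $\Psi\xi$ under the posterior conditioned on $\mathcal A_n$ has density $1+o_P(1)$ relative to $\Pi^*(\cdot\mid X^n)$ conditioned on $\Psi(\mathcal A_n)$. Both conditioning events have posterior mass tending to one, by Proposition~\ref{prop:contr}. Since $\Psi$ does not change $(\theta,F)$, this proves \eqref{eq:TV}.

\subsection{The Linearised Posterior}

This is a conjugate computation of the type in \cite{KVZ}. Regard $I$ as an operator on $\HHH$ and put $\Sigma=(1+nI^*I)^{-1}$. Let a continuous linear functional on $\BB$ be represented on $\HHH$ by $e$. Under $\Pi^*(\cdot\mid X^n)$ its value at $\xi-\xi_0$ is normal, with
\begin{equation}\label{eq:conj}
\text{mean }\ \sqrt n\ip{\dot W}{I\Sigma e}-\ip{\Sigma e}{\xi_0}_\HHH,\qquad\text{variance }\ \ip e{\Sigma e}_\HHH .
\end{equation}
We have $\ip{\tilde\ell}{Ih}=\tilde i\vartheta$ for all $h\in\HHH$. So the functional $\theta$ is represented by $e=I^*\gamma$, where $\gamma=\tilde\ell/\tilde i$ lies in the closure of the range of $I$. On this closure the operators $R_n=nI\Sigma I^*=nII^*(1+nII^*)^{-1}$ converge strongly to the identity. Therefore
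\[
n\ip e{\Sigma e}_\HHH=\ip\gamma{R_n\gamma}\to\tilde i^{-1},\qquad n\ip{\dot W}{I\Sigma e}=\ip{\dot W}{R_n\gamma}\to\Delta,
\]
\[
n\ip{\Sigma e}{\xi_0}^2_\HHH\le\|\xi_0\|_\HHH^2\ip\gamma{R_n(1-R_n)\gamma}\to0 .
\]
Together with \eqref{eq:TV} this proves \eqref{eq:BvM}.\qed

\subsection{Proof of Corollary~\ref{cor:cover}}

The statement on $\theta$ follows from \eqref{eq:BvM}. For $f(x)$ we first show that $I$ is injective on $\HHH$. Suppose $Ih=0$. Lemma~\ref{lem:local} gives $\vartheta=0$ and $H=0$ on $\omega$. The part of $H$ in $\mathbb E$ is analytic and vanishes on the open set $\omega\setminus\Gamma$, so $H=0$. Then $\zeta=0$, by \eqref{eq:obsineq} and the injectivity of the semigroup. It follows that $\|\Sigma^{1/2}\xi_0\|_\HHH\to0$.

Let $e$ represent $F(x)$ and put $s_n^2=\ip e{\Sigma e}_\HHH>0$. The random term of the mean in \eqref{eq:conj} is centred normal with variance at most $s_n^2$. The other term is at most $s_n\|\Sigma^{1/2}\xi_0\|_\HHH=o(s_n)$ in absolute value. By \eqref{eq:TV}, the posterior quantiles of $F(x)$ are within $o_P(s_n)$ of the Gaussian ones. This gives the claim for $F(x)$, and $\Phi$ is increasing.\qed

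\section{Proof of the Failure of the BvM (Theorem~\ref{thm:fail})}\label{sec:proofFail}

Write $y=y(\xi)=(U-U_*)|_\omega$ and $|\xi-\xi_0|=|\theta-1|+\|F\|_\infty+|b-b_*|$, where $b_*$ holds the true amplitudes. Put $r=n^{-0.22}$. The number $\eps$ is fixed in the proof of Lemma~\ref{lem:layer}. After that we fix $\beta$, and then $\alpha_0$, sufficiently large. All three depend on $d$ only.

\subsection{A Sum Rule}

Suppose that $U=U_*e^\varphi$ on $\overline\X$, with $\varphi=\eta+i\psi$ twice continuously differentiable. With $\eL=\Delta-2\kappa\del_s$, equation \eqref{eq:U} becomes
\begin{equation}\label{eq:phi}
\eL\varphi+\nabla\varphi\cdot\nabla\varphi=(f+i\mu)/\theta-\kappa^2 .
\end{equation}
Its imaginary part does not contain $f$. With $\nu=\mu(1/\theta-1)$ it reads
\begin{equation}\label{eq:im}
\Delta\psi+2\nabla\eta\cdot\nabla\psi-2\kappa_1\del_s\psi-2\kappa_2\del_s\eta=\nu .
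\end{equation}
Let $\lambda=2\kappa_1/\kappa_2$ and $w=e^{2\eta+\lambda\psi}$. By \eqref{eq:im}, the vector field $w(\nabla\psi-\kappa_2\nabla s)$ has divergence $w(\nu+\lambda|\nabla\psi|^2)$. Integration over the layer gives
\begin{equation}\label{eq:sum}
Q(\xi):=\lambda\int_\JJ w|\nabla\psi|^2=\Bigl[\int_{\T^{d-1}}w\,(\del_s\psi-\kappa_2)\,dx'\Bigr]_{s=s_1}^{s=s_2}-\nu\int_\JJ w .
\end{equation}
The left side is a non-negative measure of the disorder in the layer. The bracket depends only on the solution in the observed region.

\begin{lemma}[Stability Across the Layer]\label{lem:layer}
For every $\xi\in\CC_n$ we have $U=U_*e^\varphi$ on $\overline\X$, with
\[
\|\varphi\|_{C^4(\overline\omega)}+|\theta-1|\lesssim n^{-0.49},\qquad|\xi-\xi_0|\le r .
\]
\end{lemma}

\begin{proof}
Since $|U|^2$ is subharmonic, $|U|\le|b|\le n^\eps$. For a fixed integer $m<\beta-d/2$, elliptic regularity gives $\|U\|_{C^m}\lesssim n^{C_m\eps}$, where $C_m$ depends only on $m$ and $d$. Choose $m$ so large that $\|v\|_{C^4}\lesssim\|v\|_{L^2}^{0.995}\|v\|_{C^m}^{0.005}$ on each of $\omega$ and $\JJ$. Then choose $\eps$ so small that all the factors $n^{C\eps}$ in this proof are absorbed in the stated exponents. We obtain $\|y\|_{C^4(\overline\omega)}\lesssim n^{-0.49}$. Since $(f+i\mu)/\theta=\Delta U/U$, the same bound holds for $|\theta-1|$, for $|b-b_*|$ and for $\sup_\omega|f-f_0|$.

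Let $U^0$ solve $\theta\Delta U^0=fU^0$ with boundary values $1$ and $e^{-\sqrt{f_0}}$. By comparison, $U^0$ is bounded below by a positive constant that depends only on $\sup\Phi$, $f_0$ and $\Theta$. The maximum principle gives $\|U-U^0\|_\infty\le C\mu+o(1)$. So, for small $\mu_0$, both $U$ and $U_*$ take their values in a fixed compact subset of the open right half-plane. Thus $\varphi=\log U-\log U_*$ is well defined and uniformly bounded. It has the stated bound on $\overline\omega$, and $\|\varphi\|_{C^m}\lesssim n^{C\eps}$.

Now $w$ is bounded above and away from zero, and \eqref{eq:sum} gives $\int_\JJ|\nabla\psi|^2\lesssim n^{-0.49}$. As $\psi$ is small on the faces of $\JJ$, also $\|\psi\|_{L^2(\JJ)}\lesssim n^{-0.245}$. Interpolation gives $\|\psi\|_{C^4(\JJ)}\lesssim n^{-0.24}$. Solving \eqref{eq:im} for $\del_s\eta$ and integrating from $s_1$, we find $\|\eta\|_{C^2(\JJ)}\lesssim n^{-0.23}$. Finally \eqref{eq:phi} gives $\|f-f_0\|_\infty\lesssim n^{-0.23}$, and the same bound for $F$ follows because $\Phi'>0$.
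\end{proof}

By elliptic regularity, the map $\xi\mapsto\varphi\in C^1(\overline\X)$ is twice continuously differentiable near $\xi_0$ for the norm $|\cdot|$. Its derivative at $\xi_0$ in a direction $h$ with components $\vartheta$ and $H$ is the solution $\varphi_h$ of
\begin{equation}\label{eq:linper}
\eL\varphi_h=\Phi'(0)H-\vartheta(f_0+i\mu),
\end{equation}
with constant boundary values given by the amplitude component of $h$. We have $Ih=U_*\varphi_h$ on $\omega$.

\subsection{The Efficient Score}

For a function $v=U_*(\eta+i\psi)$ on $\overline\omega$, with $\eta$ and $\psi$ real, put
\[
\DD v(s)=\int_{\T^{d-1}}(\del_s\psi-2\kappa_1\psi-2\kappa_2\eta)\,dx',\qquad s\in\Omega=(0,s_1)\cup(s_2,1).
\]
Call a smooth $v$ \emph{admissible with slope $\vartheta$} if it is constant on each of the faces $s=0$ and $s=1$, and $\im\eL(v/U_*)=-\mu\vartheta$ on $\omega$. In that case
\begin{equation}\label{eq:jump}
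\DD v=-\mu\vartheta s+c_-\ \text{ on }(0,s_1),\qquad\DD v=-\mu\vartheta s+c_+\ \text{ on }(s_2,1).
\end{equation}
We call $c_+-c_-$ the \emph{jump} of $v$. Every $v=Ih$ satisfies \eqref{eq:jump} with jump zero, because \eqref{eq:linper} also holds in the layer.

\begin{lemma}\label{lem:ext}
Every admissible $v$ with slope $\vartheta$ and jump zero equals $Ih_v$ for a smooth direction $h_v$ with first component $\vartheta$. The map $v\mapsto h_v$ is linear, and each Sobolev norm of $h_v$ is bounded by a multiple of some Sobolev norm of $v$.
\end{lemma}

\begin{proof}
Extend $\psi$ across the layer by a linear extension operator. Continue $\eta$ from the left part of $\omega$ to all of $\X$ by integrating
\[
2\kappa_2\del_s\eta=\Delta\psi-2\kappa_1\del_s\psi+\mu\vartheta .
\]
On the right part of $\omega$ the result exceeds the given $\eta$ by a function $j(x')$. This function has mean zero, because the jump is zero. Add to $\psi$ the function $k(s)\psi_1(x')$, where $k\in C_c^\infty(s_1,s_2)$ has integral one and $\Delta_{x'}\psi_1=-2\kappa_2j$. This changes the continued $\eta$ by $-j$ on the right part. We now have a smooth extension of $v/U_*$ that satisfies the imaginary part of \eqref{eq:linper} on $\X$. The real part of \eqref{eq:linper} defines $H$.
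\end{proof}

\begin{lemma}\label{lem:scores}
There are admissible functions $y_0,y_1$ of $s$ alone and a number $B>0$ with the following properties. The function $y_0$ has slope one and jump zero. Moreover $\ip{y_k}v=\int_\Omega p_k\,\DD v$ for bounded functions $p_0,p_1$ and all $v\in C^1(\overline\omega)$. For every $v$ that satisfies \eqref{eq:jump},
\[
\ip{y_0}v=\|y_0\|_\OO^2\,\vartheta-B(c_+-c_-),\qquad\ip{y_1}v=c_+-c_- .
\]
\end{lemma}

\begin{proof}
For a smooth real function $p$ on $\overline\Omega$ that vanishes at the four end points, put
\[
y_p=-U_*e^{2\kappa_1s}\bigl(2\kappa_2p+i(p'+2\kappa_1p)\bigr).
\]
Integration by parts and direct calculation give
\[
\ip{y_p}v=\int_\Omega p\,\DD v,\qquad\DD y_p=-(e^{2\kappa_1s}p')'+4\kappa_2^2e^{2\kappa_1s}p .
\]
The last expression is a Sturm--Liouville operator with Dirichlet conditions. Its inverse $G$ is symmetric and positive definite, and $G1>0$ on $\Omega$ by the maximum principle.

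Let $\mathcal S$ be the span of $s$ and the indicators of the two intervals of $\Omega$. For $p\in G\mathcal S$ the function $y_p$ is admissible. As $G$ is positive definite on $\mathcal S$, there is $p_1\in G\mathcal S$ with $\int_\Omega sp_1=0$, $\int_0^{s_1}p_1=-1$ and $\int_{s_2}^1p_1=1$. Take $y_1=y_{p_1}$.

Next let $\bar s=\int_\Omega s\,G1/\int_\Omega G1$, $p_0=-\mu G(s-\bar s)$ and $y_0=y_{p_0}$. Then $y_0$ has slope one and jump zero, and $\int_\Omega p_0=0$. Hence $\ip{y_0}v=-\mu\vartheta\int_\Omega sp_0-B(c_+-c_-)$, where
\[
B=-\int_{s_2}^1p_0=\mu\int_{s_2}^1(s-\bar s)\,G1\,ds .
\]
This is positive, because the $G1$-weighted mean of $s$ over $(s_2,1)$ exceeds that over $\Omega$. The choice $v=y_0$ shows that $-\mu\int_\Omega sp_0=\|y_0\|_\OO^2$.
\end{proof}

By the two lemmas, $y_0=Ih$ for a smooth $h$ with $\vartheta=1$, and $y_0$ is orthogonal to every $Ih$ with $\vartheta=0$. So $y_0$ is the efficient score. It is not zero, since its slope is one. This proves part (i) of the theorem.

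We call $\xi$ \emph{near} if $|\xi-\xi_0|\le3r$ and $\|\varphi\|_{C^1(\overline\omega)}+|\theta-1|\le n^{-0.4}$. All points of $\CC_n$ are near. For a near $\xi$, average \eqref{eq:im} over $x'$ and use that $y/U_*=\varphi+O(n^{-0.8})$ in $C^1(\overline\omega)$. This shows that $y$ satisfies \eqref{eq:jump} with $\vartheta=\theta-1$, up to a uniform error $O(n^{-0.8})$. The bracket in \eqref{eq:sum} equals $\DD y(s_2)-\DD y(s_1)+O(n^{-0.8})$, and $\int_\JJ w=s_2-s_1+O(r)$. Hence $Q=c_+-c_-+O(n^{-0.6})$. By Lemma~\ref{lem:scores}, for every near $\xi$,
\begin{equation}\label{eq:key}
\ip{y_0}y=\tilde i\,(\theta-1)-BQ(\xi)+O(n^{-0.6}),\qquad\ip{y_1}y=Q(\xi)+O(n^{-0.6}).
\end{equation}
Let $N$ be the integer part of $(n\rho_n^4)^{1/(4\alpha+8-d)}$, and put $\delta=(N^d/n)^{1/2}$. Then $N$ grows as a power of $n$, and
\begin{equation}\label{eq:balance}
n\delta^2=N^d\asymp\rho_n^{-2}N^{2\alpha+4}\delta .
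\end{equation}
We shall show that under the posterior $\ip{y_0}y=o(\delta)$ and $Q\gtrsim\delta$. Then \eqref{eq:key} gives $\theta-1\gtrsim\delta$, which is part (ii).

\subsection{The Posterior Fits the Data in Smooth Directions}

Let $\PP_n$ be the space of solutions of $\Delta v=\kappa^2v$ on $\omega$ that vanish at $s=0$ and $s=1$ and have Fourier frequencies in $x'$ at most $(\log n)^2$. By separation of variables, its dimension is bounded by a power of $\log n$, and so is the ratio of any Sobolev norm to the $L^2$-norm on $\PP_n$. Its elements are admissible with slope zero. Let $\PP_n^0$ be the subspace on which the jump vanishes.

A multiple of $\sinh(\kappa s)$ on the left part of $\omega$, extended by zero, has non-zero jump. So $\PP_n=\PP_n^0\oplus\RR\pi$ for a unit vector $\pi$ orthogonal to $\PP_n^0$. This vector is a function of $s$ alone, does not depend on $n$, and has $\ip{y_1}\pi\ne0$. The jump of $y_1$ is $\|y_1\|_\OO^2>0$. We can therefore write $\pi=c'y_1+y_2$, where $c'$ is a constant and $y_2$ is admissible with jump zero.

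For $v\in\PP_n^0$ the direction $h_v$ of Lemma~\ref{lem:ext} has only an $F$-component, which we call $H_v$. Let $\mathcal W_n$ be the span of these $H_v$ and of the $F$-components of $h_{y_0}$ and $h_{y_2}$. Let $\CC_n'$ be the set of $\xi\in\CC_n$ such that
\begin{equation}\label{eq:PW}
|\ip FH_\HHH|\le\rho_nn^\eps\|H\|_\HHH\qquad\text{for all }H\in\mathcal W_n .
\end{equation}
Here $\ip FH_\HHH$ is the Gaussian linear functional in the Cameron--Martin formula. The chi-square tail bound and Proposition~\ref{prop:contr}(ii) give $\Pi(\CC_n'\mid X^n)\to1$.

\begin{lemma}\label{lem:normal}
For $v\in\{y_0,y_2\}$ and $M_n\to\infty$, we have $\Pi(\sqrt n\,|\ip vy|>M_n\mid X^n)\to0$ in probability.
\end{lemma}

\begin{proof}
For $\xi\in\CC_n'$ let $\xi'=\xi\mp h_v/\sqrt n$. Then $y(\xi')=y(\xi)\mp v/\sqrt n+O(r/\sqrt n)$. By \eqref{eq:negl}, uniformly in $\xi$,
\[
\ell_n(y(\xi'))=\ell_n(y(\xi))\pm\sqrt n\ip v{y(\xi)}+O_P(1).
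\]
By \eqref{eq:PW} and $\rho_n\ge n^{-\eps}$, the shift changes the prior density on $\CC_n'$ by a bounded factor. Changing variables, we see that the posterior expectation of $1_{\CC_n'}\exp(\pm\sqrt n\ip vy)$ is $O_P(1)$. Markov's inequality finishes the proof.
\end{proof}

\subsection{The Posterior Fills the Layer with Disorder}

\begin{lemma}\label{lem:disorder}
There is $c_*>0$ such that $\Pi(Q\le c_*\delta,\ \CC_n\mid X^n)\to0$ in probability.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:normal} it is enough to consider
\[
E=\{\xi\in\CC_n':Q(\xi)\le c_*\delta,\ |\ip{y_2}y|\le\delta\}.
\]
We take $c_*\le1$, and no constant below depends on $c_*$. By \eqref{eq:key}, $|\ip\pi y|\lesssim\delta$ on $E$.

\emph{Step 1: invisible perturbations.} Let $\JJ'$ be the middle third of the layer. Let $\mathcal V$ be the span of $D\asymp N^d$ disjoint translates, supported in $\JJ'$, of a fixed smooth bump function shrunk by the factor $N$. Give $\mathcal V$ the Euclidean norm $|\chi|_*=\|\nabla\del_s\chi\|_2$. For $\chi\in\mathcal V$ put
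\[
\varphi_\chi=\frac{\Delta\chi-2\kappa_1\del_s\chi}{2\kappa_2}+i\,\del_s\chi .
\]
Then $\im\eL\varphi_\chi=0$. So $\varphi_\chi$ solves \eqref{eq:linper} for the real direction $H_\chi=\eL\varphi_\chi/\Phi'(0)$, which is supported in $\JJ'$. As $\varphi_\chi$ vanishes on $\omega$, this direction has no first-order effect on the data. By scaling,
\[
\|H_\chi\|_{H^k}\lesssim N^{k+2}|\chi|_*\quad(k\ge0),\qquad\|H_\chi\|_\infty\lesssim N^{2+d/2}|\chi|_* .
\]
For $|\chi|_*\le\sqrt\delta$ and $\alpha_0$ large, these bounds and \eqref{eq:balance} give
\begin{equation}\label{eq:Hchi}
\rho_n^{-2}\|H_\chi\|_\HHH^2\lesssim D,\qquad\|H_\chi\|_{H^\beta}\lesssim1,\qquad\|H_\chi\|_\infty\le r .
\end{equation}

The map $(\chi,v)\mapsto H_\chi+H_v$ is injective on $\mathcal V\times\PP_n^0$. We disintegrate the posterior along the translates of its range, which we call slices. On each slice the conditional posterior has a density relative to Lebesgue measure in $(\chi,v)$. Consider a slice that meets $E$. Choose a point $\xi$ of $E$ in it at which this density is at least half its supremum over $E$. Let $\xi_{\chi,v}$ be $\xi$ with $F$ replaced by $F+H_\chi+H_v$. If $|\xi_{\chi,v}-\xi_0|\le3r$, Taylor's formula gives
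\begin{equation}\label{eq:taylor}
\varphi(\xi_{\chi,v})=\varphi(\xi)+\varphi_\chi+\varphi_{h_v}+O(r^2)\qquad\text{in }C^1(\overline\X).
\end{equation}

\emph{Step 2: $E$ has small volume.} Suppose $\xi_{\chi,v}\in E$. Restricting \eqref{eq:taylor} to $\omega$ gives $\|v\|_\OO\lesssim r^2$. Hence $\varphi_{h_v}$ is $O(n^{-0.4})$ in $C^1$. Now take imaginary parts in \eqref{eq:taylor} on $\JJ$, and use $Q\le c_*\delta$ at both points. Since $\sqrt\delta\ge n^{-1/4}$, we get $|\chi|_*\le C\sqrt{c_*\delta}$. So the part of $E$ in the slice is contained in
\begin{equation}\label{eq:small}
\{|\chi|_*\le C\sqrt{c_*\delta}\}\times\{\|v\|_\OO\le1\}.
\end{equation}

\emph{Step 3: compensating the second-order effect.} Let $|\chi|_*\le\sqrt\delta$. Let $U'$ and $f'$ belong to $\xi_{\chi,0}$, and put $V=U'-U$. Then $V$ vanishes on $\del\X$ and
\[
(\Delta-\kappa^2)V=\bigl((f+i\mu)/\theta-\kappa^2\bigr)V+(f'-f)U'/\theta .
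\]
By \eqref{eq:taylor}, $V=O(r^2)$ off $\JJ'$. So the right side is $O(r^3)$ off $\JJ'$, and it is bounded on $\JJ'$. A bounded source in $\JJ'$ produces on $\omega$ a solution of $\Delta v=\kappa^2v$ whose $k$th Fourier mode in $x'$ is $O(e^{-c|k|})$, because $\JJ'$ is at positive distance from $\omega$. Hence $V|_\omega$ has norm $O(r^2)$ and lies within $O(r^3)$ of $\PP_n$.

Let $v_\chi$ be minus the projection of $V|_\omega$ onto $\PP_n^0$, and let $\|v-v_\chi\|_\OO\le1/n$. Up to powers of $\log n$, the function $H_v$ is $O(r^2)$ in supremum norm and in $\HHH$. Adding it changes $y$ by $v$, up to an error that is $O(r^3)$ times a power of $\log n$. Since $r^3=n^{-0.66}$, we obtain, for some real $t$,
\begin{equation}\label{eq:move}
y(\xi_{\chi,v})=y(\xi)+t\pi+O(n^{-0.6}).
\end{equation}
By \eqref{eq:taylor}, the point $\xi_{\chi,v}$ is near and $Q(\xi_{\chi,v})\lesssim\delta$. Take the inner product of \eqref{eq:move} with $y_1$, and apply \eqref{eq:key} at both points. This gives $|t|\lesssim\delta$.

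\emph{Step 4: comparison.} By \eqref{eq:move} and \eqref{eq:negl},
\[
\ell_n(y(\xi_{\chi,v}))-\ell_n(y(\xi))=\sqrt n\,t\ip{\dot W}\pi-nt\ip\pi{y(\xi)}-\tfrac12nt^2+o_P(1)\ge-CD,
\]
on an event that does not depend on the slice and whose probability tends to one. The logarithm of the prior density changes by
\[
-\rho_n^{-2}\ip F{H_\chi+H_v}_\HHH-\tfrac12\rho_n^{-2}\|H_\chi+H_v\|_\HHH^2 .
\]
By symmetry, $\ip F{H_\chi}_\HHH\le0$ on at least half of the ball $\{|\chi|_*\le\sqrt\delta\}$. On that half the change is at least $-CD$, by \eqref{eq:PW} and \eqref{eq:Hchi}. So the posterior density is at least $e^{-CD}$ times its value at $\xi$ on the set
\[
\{(\chi,v):|\chi|_*\le\sqrt\delta,\ \ip F{H_\chi}_\HHH\le0,\ \|v-v_\chi\|_\OO\le1/n\}.
\]
Compare the volume of this set with that of \eqref{eq:small}. The conditional posterior mass of $E$ in the slice is at most
\[
4\,e^{CD}\,(C\sqrt{c_*})^D\,n^{\dim\PP_n^0}.
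\]
Since $D$ grows as a power of $n$ and $\dim\PP_n^0$ at most as a power of $\log n$, this tends to zero when $c_*$ is small. The bound is uniform over the slices.
\end{proof}

By Lemmas~\ref{lem:normal} and \ref{lem:disorder}, with posterior probability tending to one, $\xi$ is near, $|\ip{y_0}y|\le N^{d/4}/\sqrt n=o(\delta)$ and $Q>c_*\delta$. By \eqref{eq:key}, $\theta-1\ge Bc_*\delta/(2\tilde i)$ on this set. As $\sqrt n\,\delta=N^{d/2}$, this proves part (ii).\qed

\section{Proofs of Posterior Contraction and Stability Estimates}\label{sec:proofContr}

\subsection{Proof of Proposition~\ref{prop:contr}}

We follow the usual scheme for Gaussian priors \cite{VZ,GV}. Let $|\cdot|$ be the norm $|\theta|+\|F\|_\infty+\|z\|_2$, with $|b|$ in place of $\|z\|_2$ in the periodic model. The unit ball of $\BB$ has metric entropy $O(\delta^{-d/\beta})$ at scale $\delta$ for this norm. The map $I$ is bounded for $|\cdot|$, and
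\[
\|K(\xi)-K(\xi')\|_\OO\lesssim(1+\|\xi\|+\|\xi'\|)^2|\xi-\xi'|.
\]
This follows from Lemma~\ref{lem:pde}, or from the energy estimate for \eqref{eq:U}.

(i) The entropy of $\mathcal G_n$ at scale $\delta\le1$ is $O((n^{3\eps}/\delta)^{d/\beta})$. For large $\beta$ it is $O(n^\eps)$ at $\delta=1/n$. On a $1/n$-net, a union bound gives $\max|\ip{\dot W}v|/\|v\|_\OO=O_P(n^{\eps/2})$. By Dudley's inequality, the increments over distances at most $1/n$ are uniformly $O_P(n^{\eps/2}/n)$.

(ii) A fixed ball of $\BB$ carries half the mass of the Gaussian part of the prior. Split it into $\exp(Cn^{d/(2\beta)})$ cells of $|\cdot|$-diameter at most $n^{-1/2}$. One cell has mass at least $\exp(-C'n^{d/(2\beta)})$. By Anderson's inequality, so has the convex symmetric set $\{|\cdot|\le n^{-1/2},\ \|\cdot\|\le C\}$, since a translate of it contains the cell. Shifting this set to the truth costs a constant factor, by the Cameron--Martin formula. In the periodic model all this is uniform in $\rho_n\le1$, because $F_0=0$. The factor for $\theta$ is of order $n^{-1/2}$. Hence
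\[
\Pi\bigl(\|K(\xi)-K(\xi_0)\|_\OO\lesssim n^{-1/2}\bigr)\gtrsim e^{-n^\eps}.
\]
By Jensen's inequality on this set, the denominator in Bayes's formula is at least $\exp(-n^\eps-O_P(1))$. The numerator over a fixed set has expectation equal to the prior mass of that set. This proves the first claim.

The first claim applies to $\{\|\xi\|>n^\eps\}$, by the Gaussian tail bound. If $\|\xi\|\le n^\eps$ and $\xi\notin\CC_n$, then (i) shows that the log-likelihood ratio is at most $-n^{2\eps}/4$, with probability tending to one. This proves the second claim. The argument for the linearised model is the same.\qed

\subsection{Proof of Lemma~\ref{lem:local}}

Inside $\OO$ the function $u_*$ is $C^2$ in $x$ and smooth in $t$. For a test function $\phi$ that is supported in a fixed compact subset of $\OO$, and is $C^2$ in $x$ and $C^1$ in $t$, integration by parts gives
\[
\Bigl|\int_\OO(\vartheta\Delta u_*-qu_*)\phi\Bigr|\lesssim(1+\|f\|_\infty)\|v\|_\OO\|\phi\|_{C^{2,1}}.
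\]
By \eqref{eq:N} and the equation for $u_*$, there is $x_0\in\omega$ at which $u_*(x_0,\cdot)$ and $\Delta u_*(x_0,\cdot)$ are linearly independent on $(\tau,T)$. For $k_1,k_2\in C_c^\infty(\tau,T)$ put $U_j(x)=\int k_ju_*\,dt$. We can choose $k_1,k_2$ so that $U_2\Delta U_1-U_1\Delta U_2>0$ near $x_0$.

Take $\phi=\chi_0(k_1U_2-k_2U_1)$, where $\chi_0\ge0$ is a bump function near $x_0$. Then $\int\phi u_*\,dt=0$ for all $x$, and $\int_\OO\phi\Delta u_*>0$. This gives the first inequality. For the second, fix a non-zero $k\ge0$ in $C_c^\infty(\tau,T)$ and take $\phi=\chi k/\int ku_*\,dt$. Then $\int\phi u_*\,dt=\chi$. Finally, the first inequality applied to \eqref{eq:lin} shows that $\tilde i>0$.\qed

\subsection{Proof of Lemma~\ref{lem:stab}}

Write $H=F-F_0=H_1+H_2$, with $H_1\in\mathbb E$ and $H_2\in H^\beta_\Gamma$. For $\xi\in\CC_n$, the function $v=K(\xi)-K(\xi_0)$ satisfies the equation of Lemma~\ref{lem:local}, with $\vartheta=\theta-\theta_0$ and $q=f-f_0=mH$. Here $\|f\|_\infty\lesssim n^\eps$. Since $\Phi$ is increasing and Lipschitz, and $\Phi'$ is positive and continuous,
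\[
n^{-\eps}\lesssim(1+|H|)^{-1}\lesssim m\lesssim1 .
\]
For $\xi\in\CC_n^*$ the same holds for $v=I(\xi-\xi_0)$, with the coefficients $\theta_0,f_0$ and with $m=\Phi'(F_0)$. In both cases
\begin{equation}\label{eq:weak}
|\theta-\theta_0|\lesssim n^{-1/2+2\eps},\qquad\Bigl|\int mH\chi\Bigr|\lesssim n^{-1/2+2\eps}\|\chi\|_{C^2}.
\end{equation}

Fix a ball $\mathcal B$ with closure in $\omega\setminus\Gamma$. Take $\chi=\chi_1H_1$, where $\chi_1\ge0$ is a cut-off function supported in $\omega\setminus\Gamma$ and equal to one on $\mathcal B$. Then
\[
\|H_1\|^2_{L^2(\mathcal B)}\lesssim n^{-1/2+3\eps}\|H_1\|_{C^2}.
\]
Truncating $H_1$ at frequency $C\sqrt{\log n}$ causes an error of at most $1/n$ in $C^2$. So \eqref{eq:spectral} gives $\|H_1\|_{C^2}\le n^{o(1)}(\|H_1\|_{L^2(\mathcal B)}+1/n)$. Together these imply $\|H_1\|_{C^2}\lesssim n^{-1/2+4\eps}$.

Next take $\chi=H_2$ in \eqref{eq:weak}. Using the bound on $H_1$, we get $\|H_2\|_2^2\lesssim n^{-1/2+5\eps}\|H_2\|_{C^2}$. For large $\beta$, interpolation with $\|H_2\|_{H^\beta}\lesssim n^\eps$ gives $\|H_2\|_{C^2}\lesssim n^\eps(\|H_2\|_2+1/n)$. Hence $\|H_2\|_{C^2}\lesssim n^{-1/2+7\eps}$. This proves the first part of \eqref{eq:stab}, and it shows that $f$ is uniformly bounded.

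In case (b) let $w(t)=e^{-tA_a}(z-z_0)$ for $\xi\in\CC_n$, and $w(t)=e^{-tA_{a_0}}(z-z_0)$ for $\xi\in\CC_n^*$. By Lemma~\ref{lem:pde} and the first part, $\|w\|_\OO\lesssim n^{-0.46}$. With $t_1=\min(1.01\tau,T)$, inequality \eqref{eq:obsineq} gives $\|w(t_1)\|_2\lesssim n^{-0.46}$. By the spectral theorem and H\"older's inequality,
\[
\|w(\tau/2)\|_2\le\|w(0)\|_2^{1-\gamma}\|w(t_1)\|_2^\gamma\lesssim n^{-0.22},\qquad\gamma=\frac\tau{2t_1}\ge0.495 .
\]
Finally, replacing $S_a$ by $S$ causes an error $O(n^{-0.46+\eps})$.\qed

\section{PDE Results}\label{sec:PDE}

We use two published inequalities. The first is the observability inequality for the heat equation (\cite{FI}, and Theorem~1.2 in \cite{FCZ}; a change of time scale makes it uniform in $\theta$). For $0\le\tau<t_1$ and $L<\infty$ there is $C$ such that, whenever $\theta\in\Theta$ and $\|f\|_\infty\le L$, every $w(t)=e^{-tA_a}\zeta$ with $\zeta\in L^2(\X)$ satisfies
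\begin{equation}\label{eq:obsineq}
\|w(t_1)\|_2\le C\|w\|_{L^2(\omega\times(\tau,t_1))}.
\end{equation}
The second is the spectral inequality of \cite{JL} on the torus, combined with Bernstein's inequality. For a ball $\mathcal B$ there is $C$ such that every trigonometric polynomial $P$ of degree at most $k\ge1$ satisfies
\begin{equation}\label{eq:spectral}
\|P\|_{C^2(\T^d)}\le e^{Ck}\|P\|_{L^2(\mathcal B)}.
\end{equation}

\begin{lemma}\label{lem:pde}
For $\theta,\theta'\in\Theta$ and $0\le t\le T$:
\begin{enumerate}
\item[(i)] $\|K(a,z)-K(a',z')\|_\OO\lesssim(1+\|F'\|_\infty)(1+\|z'\|_2)|a-a'|+\|z-z'\|_2$;
\item[(ii)] $\|e^{-tA_a}-e^{-tA_{a_0}}\|_{L^2\to L^2}\lesssim|a-a_0|$;
\item[(iii)] $\|K(a,z_0)-K(\xi_0)-I(a-a_0,0)\|_\OO\lesssim|a-a_0|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $f\ge0$, the solution of $\del_tv+A_av=k$ with zero boundary values satisfies
\[
\sup_t\|v(t)\|_2^2+\int_0^T\|\nabla v\|_2^2\,dt\lesssim\|v(0)\|_2^2+\int_0^T\|k\|_{H^{-1}}^2\,dt,
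\]
with a constant that does not depend on $f$. Applied to $u'-g$, this bounds the solution $u'$ for $(a',z')$ in $L^2(0,T;H^1)$ by a multiple of $(1+\|F'\|_\infty)(1+\|z'\|_2)$. The difference $u-u'$ solves the equation above with $k=(\theta-\theta')\Delta u'-(f-f')u'$. This gives (i), and (ii) follows in the same way with $g=0$.

For (iii) let $v$ be the solution for $(a,z_0)$ minus $u_*$. It is $O(|a-a_0|)$ in $L^2(0,T;H^1)$. The difference between $v$ and the solution of \eqref{eq:lin} solves the equation with operator $A_{a_0}$, zero initial value and source
\[
(\theta-\theta_0)\Delta v-(f-f_0)v-\bigl(f-f_0-\Phi'(F_0)(F-F_0)\bigr)u_* .
\]
This source is $O(|a-a_0|^2)$ in $L^2(0,T;H^{-1})$.
\end{proof}

\begin{lemma}\label{lem:back}
Let $\tau>0$, $\Lambda=\tau^{-1}\log n$, and let $V_n$ be the span of the $e_j$ with $\theta_0\lambda_j\le2\Lambda$. Then $\dim V_n\lesssim(\log n)^{d/2}$, and there is a linear map $M:L^2(\X)\to V_n$ with
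\[
\|M\|\le n^{1/4},\qquad\|S^2M-S\|\le n^{-1/4}.
\]
\end{lemma}

\begin{proof}
The bound on the dimension is Weyl's law. Let $P$ be the orthogonal projection onto $V_n$. For $\phi\in L^2(\X)$ put $\psi=S^2\phi$. By the spectral theorem for $A_{a_0}$,
\[
2\Lambda\|(1-P)\psi\|_2^2\le\theta_0\|\nabla\psi\|_2^2\le\int\psi\,A_{a_0}\psi\le\Lambda\|\psi\|_2^2+n^{-1}\|\phi\|_2^2 .
\]
Hence $\|\psi\|_2^2\le2\|P\psi\|_2^2+n^{-1}\|\phi\|_2^2$. Put $L=S^2P$, so that $P\psi=L^*\phi$. Then
\[
\|S\phi\|_2^2\le\|\phi\|_2\|\psi\|_2\le\tfrac12\bigl(\sqrt n\,\|\psi\|_2^2+n^{-1/2}\|\phi\|_2^2\bigr)\le\sqrt n\,\bigl(\|L^*\phi\|_2^2+n^{-1}\|\phi\|_2^2\bigr).
\]
With $R=(LL^*+1/n)^{-1/2}$, this says that $\|RS\|=\|SR\|\le n^{1/4}$. Take $M=L^*R^2S$. Its range lies in $V_n$, and $\|M\|\le n^{1/4}$ because $\|L^*R\|\le1$. Finally $S^2M-S=-n^{-1}R^2S$, and $\|R\|\le\sqrt n$.
\end{proof}

\end{document}
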